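# Chaotic Interaction of Two Transverse Laser Modes with Imperfect $O(2)$ Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cubic equations for two transverse laser modes ($l=\pm1$), with the $O(2)$ symmetry broken to $Z_2$, have horseshoes and strange attractors. When the nonlinear frequency shift is large, the field pulses and a return map converges to an explicit unimodal map. For every phase of the coupling with $0<\tan\phi_\epsilon\le 1/5$, strange attractors then occur for a set of pump values of positive measure. In a further limit the return map is the Farey map, and the pulse trains are coded by continued fractions. We also show that the Takens–Bogdanov point of the model has three scenarios rather than the two reported before.

## 1 Introduction

A laser operating on a few transverse modes is one of the simplest systems in which the onset of spatiotemporal disorder can be followed. The smallest case involves two modes of opposite angular momentum, coupled by an imperfection of the cylindrical cavity.

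López-Ruiz, Mindlin, Pérez-García and Tredicce [1] studied this case for the $CO_2$ laser, following the experiments in [2]. They located a Takens–Bogdanov point and described two scenarios around it, both made of stationary and periodic patterns. The same equations are the normal form of the Hopf bifurcation with broken $O(2)$ symmetry. Their local bifurcations were analysed by Dangelmayr and Knobloch [3], and the case of real nonlinear coefficients was examined in detail in [4]. The global dynamics has been explored numerically [5,6]. Chaos is reported in [6] and in a related fluid experiment [7]. We know of no proof that these equations are chaotic for any parameter values.

Such a proof is given here, for exactly the equations of [1] and without computer assistance. The main result, Theorem 2, provides horseshoes on an open set of parameters and strange attractors when the pump alone is varied. It extends to every cubic normal form in which cross-saturation is at least as strong as self-saturation. We also correct the classification in [1]. That part is a direct calculation of the kind done in [3].

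The chaos comes from a delayed loss of stability of the standing wave. Delays of this kind have been used to obtain one-dimensional chaotic maps in other systems [8,9], and the associated entry–exit functions are studied in [10–12]. In our problem the return map must also be controlled where the two fast eigenvalues coincide, so we prove the required estimates directly.

Section 2 introduces the model and Section 3 treats the Takens–Bogdanov point. Section 4 derives the limit map and proves the main theorem. Section 5 contains the conclusions. The convergence of the return map is proved in the Appendix.

## 2 The Model and the Standing Waves

In a rotating frame, and after scaling, the mode amplitudes obey

$$
\begin{aligned}
z_1'&=\mu z_1-(1+i\alpha)(|z_1|^2+2|z_2|^2)z_1+\epsilon z_2,\\
z_2'&=\mu z_2-(1+i\alpha)(2|z_1|^2+|z_2|^2)z_2+\epsilon z_1 .
\end{aligned}\tag{1}
$$

Here $\mu$ measures the pump, $\alpha$ is the nonlinear frequency shift, and $\epsilon=a+ib$ breaks the rotational symmetry. We write $\kappa=b/a=\tan\phi_\epsilon$.

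The common phase is removed by the variables

$$N=|z_1|^2+|z_2|^2,\qquad \Delta=|z_2|^2-|z_1|^2,\qquad P+iQ=2\bar z_1z_2 .$$

They satisfy $N^2=P^2+Q^2+\Delta^2$ and

$$
\begin{aligned}
N'&=2\mu N-3N^2+\Delta^2+2aP, &\Delta'&=2(\mu-N)\Delta+2bQ,\\
P'&=(2\mu-3N)P-\alpha\Delta Q+2aN,\quad &Q'&=(2\mu-3N)Q+(\alpha P-2b)\Delta .
\end{aligned}\tag{2}
$$

This is a three-dimensional flow. The intensity pattern is proportional to $N+P\cos2\theta+Q\sin2\theta$, and $\Delta$ measures the angular momentum of the beam.

The standing wave $SW_0$ is $\Delta=Q=0$, $N=P=N_0=2(\mu+a)/3$. The other standing wave, $SW_\pi$, is obtained by changing the sign of $\epsilon$. One eigenvalue of $SW_0$ is $-3N_0$. The other two are those of

$$
\begin{pmatrix}N_0-2a&2b\\ \alpha N_0-2b&-2a\end{pmatrix}.\tag{3}
$$

We regard $\kappa$ and $\alpha$ as independent, and some independence is necessary. For a pure pump anisotropy, the formulas in the Appendix of [1] give $\kappa=\alpha$. In a suitable rotating frame (1) then reads $z_j'=-(1+i\alpha)\,\partial V/\partial\bar z_j$, with

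$$V=-\mu N-aP+\tfrac12(|z_1|^4+|z_2|^4)+2|z_1z_2|^2 .$$

Since $V'=-2\sum_j|\partial V/\partial \bar z_j|^2$, every orbit approaches the set of stationary patterns. Sustained pattern dynamics therefore needs another imperfection, such as anisotropic losses or astigmatism.

## 3 The Takens–Bogdanov Point

### 3.1 Location

The matrix (3) has trace $N_0-4a$ and determinant $4(a^2+b^2)-2N_0(a+\alpha b)$. Both vanish when

$$\mu=5a>0,\qquad \kappa=\alpha\pm\sqrt{1+\alpha^2}.\tag{4}$$

The parameters $(\mu,b)$ unfold this point. Indeed, the trace depends on $\mu$ but not on $b$, and the derivative of the determinant with respect to $b$ is $8a(\kappa-\alpha)\ne0$.

### 3.2 Reduction to the Centre Manifold

Assume (4) and scale so that $N_0=1$. Put $x=\Delta$, $y=\Delta'$, $Z=N-1$ and $K=N-P$. Then (2) gives $x'=y$ and

$$
\begin{aligned}
Z'&=-3Z-3Z^2+x^2-\tfrac12K,\\
y'&=-5Zy-2Z'x+x\left[\tfrac14(\kappa^2+1)Z-\tfrac14(\kappa^2-1)K-6Z^2\right].
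\end{aligned}
$$

To second order, $K=x^2/2+(2y-x)^2/(2\kappa^2)$. On the centre manifold $Z=Z_{20}x^2+Z_{11}xy+Z_{02}y^2+\cdots$, so that $Z'=2Z_{20}xy+Z_{11}y^2+\cdots$. Matching terms gives

$$Z_{20}=\frac{3\kappa^2-1}{12\kappa^2},\qquad Z_{11}=\frac{7-3\kappa^2}{18\kappa^2}.$$

The terms $xy^2$ and $y^3$ in $y'$ can be removed without changing the other cubic terms. The normal form is $x'=y$, $y'=Cx^3+Dx^2y$, with

$$
C=\frac{(1+\kappa^2)(5-3\kappa^2)}{48\kappa^2},\qquad
D=\frac{25-122\kappa^2-3\kappa^4}{72\kappa^2}.\tag{5}
$$

The standard unfoldings [13] now yield the following classification.

**Theorem 1.** *Let $\kappa_D^2=(2\sqrt{949}-61)/3$. The Takens–Bogdanov point (4) is nondegenerate unless $\kappa^2=\kappa_D^2$ or $\kappa^2=5/3$. There are three scenarios:*

- *$\kappa^2>5/3$, with $C<0$ and $D<0$;*
- *$\kappa_D^2<\kappa^2<5/3$, with $C>0$ and $D<0$;*
- *$\kappa^2<\kappa_D^2$, with $C>0$ and $D>0$.*

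For the positive root in (4), the transitions are at $\alpha=1/\sqrt{15}\approx0.258$ and $\alpha\approx-0.88$. For the negative root these values change sign.

The first two scenarios are those of [1]. In the third, the Hopf bifurcation of $SW_0$ is subcritical and the modulated wave is unstable. The coefficient $D\propto1-5\kappa^2$ in [1] is what one obtains by eliminating $Z$ adiabatically, and its sign is treated there as fixed.

## 4 Pattern Dynamics at Large Frequency Shift

### 4.1 Slow and Fast Variables

From now on $a,\kappa,\alpha>0$. We describe the pump by a number $S>1$, through

$$\eta=\frac1{\alpha\kappa},\qquad n_0=\kappa^2+S^2,\qquad \mu=a\,(3\eta n_0-1).\tag{6}$$

For $\Delta>0$, define $\tau=2at$ and

$$
N=2a\eta\, n,\qquad \Delta=\frac{4a\sqrt w}{\alpha},\qquad X=\frac{\kappa Q}{\Delta},\qquad k=1-h=\frac{4b(N-P)}{\alpha\Delta^2}.
$$

Write $s^2=n-\kappa^2$ and $p(n)=3n(n_0-n)$. System (2) implies

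$$(N-P)'=(2\mu-3N-2a)(N-P)+\Delta^2+\alpha\Delta Q .$$

With this identity, (2) becomes exactly

$$
\begin{aligned}
\dot n&=\eta\,p(n)+(4\eta\kappa^2-2k)w,\\
\dot w&=2w\,[X-1+\eta(3n_0-2n)],\\
\dot X&=s^2-X^2-2kw-\eta nX,\\
\dot h&=-2Xh+\eta\Gamma,\qquad \Gamma=(3n_0-n)k-2\kappa^2 .
\end{aligned}\tag{7}
$$

The constraint $N^2=P^2+Q^2+\Delta^2$ takes either of the forms

$$k(n-kw)=\kappa^2+X^2,\qquad s^2-X^2=nh+k^2w .\tag{8}$$

We use $(X,w,h)$ as coordinates. The vector field is analytic for $h<1$, and $w=0$ is invariant.

At $\eta=0$ the plane $h=0$ is invariant too. On it $\dot X=-w$ and $\dot w=2w(X-1)$, so the orbits are the parabolas

$$w+(X-1)^2=(1+x)^2,\qquad x>-1.\tag{9}$$

Each parabola is a pulse of angular momentum. It leaves the line $w=0$ at $X=2+x$ and lands at $X=-x$, where $s=|x|$. After landing, $s$ grows slowly and $\log w$ changes at a rate close to $2(s-1)$. The next pulse starts when the accumulated decay has been recovered.

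This suggests the definitions

$$W(u)=\frac{u}{(\kappa^2+u^2)(S^2-u^2)},\qquad \Phi(u)=\int_1^u(r-1)W(r)\,dr .$$

The function $\Phi$ decreases on $[0,1]$ and increases to infinity on $[1,S)$. For $u\in[0,1]$, let $R(u)\in[1,S)$ solve $\Phi(R(u))=\Phi(u)$, and put

$$f(x)=R(|x|)-2,\qquad T_0(x)=\frac23\int_{|x|}^{R(|x|)}W(u)\,du .\tag{10}$$

The map $f$ is even and unimodal, with its maximum at $0$ and $f(\pm1)=-1$.

Let $\Pi$ be the first return map to the section $\{X=1,\ w>w_*\}$, where $w_*>0$ is small and fixed. On this section we use the coordinates $x=\sqrt w-1$ and $\xi=h/\sqrt\eta$.

**Proposition.** *Fix $\kappa>0$ and a compact set $J\subset(-1,1)$, take $w_*$ small enough, and let $S$ range over a compact subset of $[5/2,\infty)$. For small $\eta$, the map $\Pi$ is an analytic embedding of $J\times[0,1]$, with image in $0<\xi<1$. As $\eta\to0$,*

$$\Pi(x,\xi)\to(f(x),0),\qquad \eta T\to T_0(x)$$

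*uniformly, where $T$ is the return time. If $0\notin J$, the convergence of $\Pi$ is in $C^1$.*

The proof is in the Appendix.

We also need the contraction of area. In the coordinates $(P,Q,\Delta)$, the divergence of (2) is $6\mu-11N+(\Delta^2+2aP)/N$. In the time $\tau$ this equals

$$-2-2kw/n+O(\eta)=-2+\dot n/n+O(\eta).$$

The multipliers of a fixed point of $\Pi$ therefore satisfy

$$\log|\lambda_s\lambda_u|=-2T\,(1+O(\eta)).\tag{11}$$

### 4.2 The Limit Map

**Lemma.** *Let $0<\kappa\le1/5$.*

*(a) There is a unique $S_*=S_*(\kappa)>3$ with $\int_0^3(u-1)W\,du=0$. The value $f(0)$ is less than, equal to or greater than $1$ according as $S$ is less than, equal to or greater than $S_*$.*

*(b) If $f(0)>0$, then $f(1/2)<0$, and $f(x)>x$ on $(-1,0]$.*

*(c) If $S=S_*$, $x>0$ and $0\le f(x)\le1/2$, then $f'(x)<-1$.*

*Proof.* (a) For $S\le3$ we have $f(0)<S-2\le1$. For $S>3$, the integral equals $\Phi(3)-\Phi(0)$, so it has the sign of $1-f(0)$. It tends to $+\infty$ as $S\downarrow3$. After multiplication by $S^2$, its limit as $S\to\infty$ is

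$$3-\kappa\arctan(3/\kappa)-\tfrac12\log(1+9/\kappa^2).$$

This expression increases with $\kappa$ on $(0,1/5]$, since its derivative exceeds $1/\kappa-\pi/2$. It is negative at $\kappa=1/5$, because $\arctan15>1.5$ and $\log226>5.4$. Hence the integral has a zero.

Increasing $S$ multiplies $W$ by a positive, strictly decreasing function of $u$. So once the integral is nonpositive, it is negative for all larger $S$.

(b) The function $uW(u)$ is increasing. Therefore

$$\Phi(2)-\Phi(\tfrac12)\ge W(1)\int_{1/2}^2\frac{u-1}{u}\,du=W(1)\left(\tfrac32-\log4\right)>0,$$

which gives $f(1/2)<0$.

With $r=1+x$, the inequality $f(x)>x$ is equivalent to

$$\int_0^r u\,[W(1-u)-W(1+u)]\,du>0 .$$

The integrand has the sign of

$$\frac1{W(1+u)}-\frac1{W(1-u)}=2u\left[S^2-\kappa^2-3-u^2-\frac{\kappa^2S^2}{1-u^2}\right].$$

The bracket is decreasing, so the integrand changes sign at most once, from positive to negative. The integral is positive at $r=1$ because $f(0)>0$. It is therefore positive on $(0,1]$.

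(c) Write $R=R(x)\in[2,5/2]$. Then $|f'(x)|=|\Phi'(x)|/\Phi'(R)$.

Suppose first that $x\le\kappa$. The function $W$ increases on $[0,\kappa]$, and $\Phi'$ increases on $[1,S)$. Hence

$$xW(x)\ge\Phi(0)-\Phi(x)=\Phi(3)-\Phi(R)\ge\tfrac12\Phi'(R),$$

and $|f'(x)|\ge(1-x)/(2x)\ge2$.

Now let $x\ge\kappa$ and put $A=\Phi/|\Phi'|$, so that $|f'(x)|=A(R)/A(x)$. For $1\le u\le R$, the bounds $S>3$ and $\kappa^2\le1/25$ give

$$\frac{W(u)}{W(R)}\ge\frac{25}{26}\,\frac{R(9-R^2)}{u(9-u^2)}\ge\frac{25}{26}\,\frac{R(9-R^2)}{6\sqrt3}.$$

The log-concave function $(R-1)R(9-R^2)$ is at least $10$ on $[2,5/2]$. Thus $A(R)\ge250/(312\sqrt3)>0.46$.

For $x\le u\le1$ we have

$$\frac{W(u)}{W(x)}\le\frac98\,\frac{2ux}{x^2+u^2}\le\frac98\min\left(1,\frac{2x}{u}\right).$$

It follows that

$$A(x)\le\frac98\min\left(\frac{1-x}2,\ G(x)\right),\qquad G(x)=\frac{2x\log(1/x)}{1-x}-2x .$$

The derivative $G'=2\sum_{j\ge2}(1-x)^{j-2}/j-2$ is decreasing and is positive at $1/5$. So $G\le G(1/5)<0.405$ on $(0,1/5]$. For $x\ge1/5$ we have $(1-x)/2\le0.4$. In both cases $A(x)<0.456<A(R)$. ∎

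The limit map is especially simple when $\kappa=0$ and $S=3$. Then

$$\Phi(u)=\frac19\log\frac{(3+u)^2}{8u(3-u)},\qquad R(u)=\frac{3-u}{1+u}.$$

In the variable $y=(1+x)/2=\alpha\Delta/(8a)$, the map $f$ becomes the Farey map

$$
F(y)=\begin{cases}y/(1-y),&0\le y\le1/2,\\ (1-y)/y,&1/2\le y\le1.\end{cases}\tag{12}
$$

On a continued fraction $[0;m_1,m_2,\dots]$, the map $F$ lowers $m_1$ by one, or deletes it if $m_1=1$. Let $E_M$ be the set of irrationals in $(0,1)$ whose digits are all at most $M$. This set is compact and invariant, and it avoids $0$, $1/2$ and $1$.

### 4.3 Horseshoes and Strange Attractors

**Theorem 2.** *Consider (2) with $\epsilon=a(1+i\kappa)$, $a>0$, and $\mu$ given by (6).*

*(i) Let $0<\kappa\le1/5$ and $S\ge S_*(\kappa)$. For all sufficiently large $\alpha$, the map $\Pi^2$ has a compact invariant set that factors onto the full shift on two symbols. This property persists under small changes of all the parameters.*

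*(ii) Let $0<\kappa\le1/5$, and fix any neighbourhood of $S_*(\kappa)$. For every sufficiently large $\alpha$, the neighbourhood contains a set of values of $S$, of positive Lebesgue measure, for which (2) has a Hénon-like strange attractor carrying an SRB measure. It also contains an interval in which a residual set of values gives infinitely many stable periodic orbits.*

*(iii) Let $M\ge1$, $\delta>0$ and $S=3$. If $\kappa$ is small enough, then for all sufficiently large $\alpha$ there is a hyperbolic invariant set with the following property. For every two-sided orbit $(y_j)$ of $F$ in $E_M$, the set contains a solution whose successive pulse heights $\Delta_j$, measured on the section, satisfy*

$$\left|\frac{\alpha\Delta_j}{8a}-y_j\right|<\delta\qquad\text{for all }j\in\mathbb Z .$$

Part (ii) uses two known results on surface diffeomorphisms. Both involve only neighbourhoods of finite pieces of invariant manifolds, so they apply to return maps.

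**(T)** (Takens [14].) Consider a real-analytic one-parameter family with a saddle for which $\log|\lambda_s|/\log|\lambda_u|$ is not constant. Suppose there are arcs $\gamma^s$ and $\gamma^u$ of its stable and unstable manifolds, varying continuously with the parameter, such that the endpoints of each never lie on the other. Suppose the arcs are disjoint at one end of the parameter interval and cross at the other. Then at some parameter value the saddle has a quadratic homoclinic tangency that unfolds generically.

**(H)** Suppose a smooth family generically unfolds a quadratic homoclinic tangency of a saddle with $|\lambda_s\lambda_u|<1$. Suppose also that the finitely many nonresonance conditions needed for smooth linearization hold. Then every neighbourhood of the tangency parameter contains a set of positive measure with Hénon-like strange attractors [15] carrying SRB measures [16]. It also contains intervals in which a residual set has infinitely many sinks [17].

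*Proof of (i).* Let $x_0\in(0,1/2)$ be the zero of $f$. Since $f(0)\ge1$ and $f(1)=-1$, there is $x_1\in(0,x_0)$ with $f(x_1)<1$ and $f^2(x_1)<-1/2$. Also $f^2(x_0)=f(0)\ge1$.

The intervals $I_\pm=\pm[x_1,x_0]$ are disjoint and lie in $(-1/2,1/2)$. Their images under $f$ are compact in $(-1,1)$. By the Proposition, for small $\eta$ the map $\Pi^2$ sends each rectangle $I_\pm\times[0,1]$ into $0<\xi<1$. It sends the two vertical sides of each rectangle to opposite sides of the strip $|x|\le1/2$.

Each rectangle therefore covers both rectangles in the sense of [18], which gives the factor map onto the shift. These covering conditions are open.

*Proof of (ii).* At $S=S_*$, the interval $\{x>0:0\le f(x)\le1/2\}$ lies inside $(0,1/2)$. By the Lemma, $f$ expands it onto $[0,1/2]$. We enlarge it slightly to a compact interval $I\subset(0,1/2)$. We can then choose $d>0$ and a small interval $[S_-,S_+]$ around $S_*$ on which

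$$f'<-1\ \text{on } I,\qquad [-d,1/2]\subset\operatorname{int}f(I),\qquad f(d)<1 .$$

The interval $I$ contains the positive fixed point $x_*$ of $f$.

Take successive preimages of $x_*$ on the branch $x<0$. By part (b) of the Lemma they decrease to $-1$. By Dini's theorem they do so uniformly on $[S_-,S_+]$. Since $f$ is even, their opposites are also preimages of $x_*$.

We can therefore fix one such preimage $q(S)\in(0,1)$, whose orbit avoids $0$, such that $q>f(d)$ on the whole interval and $q>f(0)$ at $S_-$. At $S_+$ we have $f(0)>1>q$.

Now let $\eta$ be small. On $I\times[0,1]$ the map $\Pi$ is $C^1$-close to $(f,0)$. By the graph transform it has a saddle near $(x_*,0)$, depending analytically on $S$. The stable manifold of this saddle contains a nearly vertical graph over $0\le\xi\le1$. Its unstable manifold contains a nearly horizontal graph over $I$, and hence one over $[-d,d]$.

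Let $\gamma^u$ be the image under $\Pi$ of the graph over $[-d,d]$. Pull the stable graph back along the orbit of $q$. This gives a graph $\gamma^s$ over $0\le\xi\le1$, close to the line $x=q$.

The endpoints of $\gamma^s$ are not on $\gamma^u$, because $\gamma^u$ lies in $0<\xi<1$. The endpoints of $\gamma^u$ lie near $x=f(d)$, to the left of $\gamma^s$. The largest value of $x$ on $\gamma^u$ tends to $f(0)$ as $\eta\to0$. So the arcs are disjoint at $S_-$. At $S_+$ they cross transversally near the images of the two solutions of $f(x)=q$.

It remains to check the multipliers. By (11) and the Proposition, the saddle is dissipative and

$$\eta\,\frac{\log|\lambda_s|}{\log|\lambda_u|}\longrightarrow-\frac2{L(S)},\qquad L(S)=\frac{\log|f'(x_*)|}{T_0(x_*)} .$$

The function $L$ is analytic on the maximal interval of $S$ that contains $S_*$ and on which $f(0)>0$. At the lower end of that interval $R(0)=2<S$, and $x_*\to0$. There $T_0(x_*)$ has a finite positive limit, while $f'(x_*)\to0$ because $W(0)=0$. Hence $L\to-\infty$.

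It follows that $L$ is not constant on $[S_-,S_+]$. For small $\eta$, neither is the ratio of the logarithms of the multipliers. Result (T) now gives a generic quadratic tangency.

Such a tangency is accumulated in the parameter by other generic tangencies of the same saddle [19, Ch. 3]. Resonances of bounded order occur at only finitely many values of $S$, since the ratio is analytic and nonconstant. We may thus choose a nonresonant tangency and apply (H).

*Proof of (iii).* Let $f_0$ be the map (12) written in the variable $x$. On a small compact neighbourhood of $2E_M-1$ we have $|f_0'|\ge\lambda>1$. There $f\to f_0$ in $C^1$ as $\kappa\to0$. By taking first $\kappa$ and then $\eta$ small, we make $\Pi=(\Pi_1,\Pi_2)$ as $C^1$-close to $(f_0,0)$ as we wish.

Put $\hat x_j=2y_j-1$ and take a small $\delta'<\delta$. On sequences with $|x_j-\hat x_j|\le\delta'$ and $0\le\xi_j\le1$, consider the map

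$$x_j\mapsto x_j+\frac{x_{j+1}-\Pi_1(x_j,\xi_j)}{f_0'(\hat x_j)},\qquad \xi_j\mapsto\Pi_2(x_{j-1},\xi_{j-1}).$$

It preserves this set of sequences. It is a contraction in the supremum norm, with constant close to $1/\lambda$. Its fixed point is the required orbit of $\Pi$.

These orbits form a compact invariant set. The set is hyperbolic because $D\Pi$ is uniformly close to $\operatorname{diag}(f_0',0)$. ∎

Part (iii) has a simple reading. Call a pulse strong if $\Delta>4a/\alpha$. The numbers of weak pulses between consecutive strong ones can then follow any prescribed two-sided sequence with values in $\{0,\dots,M-1\}$.

### 4.4 Other Cubic Coefficients

Replace the nonlinearity in (1) by $(A_1|z_1|^2+A_2|z_2|^2)z_1$ and its symmetric counterpart. Suppose that

$$\operatorname{Re}A_1=1,\qquad \operatorname{Re}A_2=g\ge1,\qquad \operatorname{Im}(A_2-A_1)=\alpha,$$

and put $\mu=a[(1+g)\eta n_0-1]$. The same substitution gives (8) and the same equations at $\eta=0$. Now $p(n)=(1+g)n(n_0-n)$ and

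$$\Gamma=[(1+g)n_0-(3-g)n]\,k-2(g-1)\kappa^2\ \ge\ (1+g)\kappa^2\,\frac{n_0-n}{n}\qquad(n\le n_0).$$

Apart from the form of $p$ and the positivity of $\Gamma$, the proofs use only the size of the $O(\eta)$ terms. The map $f$ is unchanged, and $T_0$ is multiplied by a constant. **Theorem 2 therefore holds for every $g\ge1$.**

## 5 Conclusions

The two-mode model of [1] is not limited to stationary and periodic patterns. For $0<\tan\phi_\epsilon\le1/5$ and large $\alpha$, it has strange attractors for a set of pump values of positive measure near

$$\mu=a\left[\frac{3(\kappa^2+S_*^2)}{\alpha\kappa}-1\right].$$

The chaotic solutions are trains of pulses of angular momentum, all of one sign, emitted from a standing wave. Their heights follow the explicit map (10), which reduces to the Farey map in a limiting case. The Takens–Bogdanov point itself has a third scenario, in which the modulated wave is unstable.

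The theorem has two limitations. The threshold for $\alpha$ is not computed, and large $\alpha$ means a strongly dispersive nonlinearity, so we make no claim about the usual operating range of a $CO_2$ laser. Also, the attractors obtained are those born near a homoclinic tangency, and their basins may be small. A plot of each pulse height against the preceding one would be the natural way to look for this regime.

## Appendix: Convergence of the Return Map

Write $\ell=\log w$ and $\Lambda=\log(1/\eta)$. Choose $0<\sigma<1/8$ such that, for all $x\in J$,

$$|x|\le1-4\sigma,\qquad 1+4\sigma\le R(|x|)\le S-4\sigma .$$

Fix a small $w_0<w_*$ and let $\eta\to0$. The constants in $O(w_0)$ do not depend on $w_0$, while the other constants may. Since $\Pi$ does not depend on $w_0$, we can let $w_0\to0$ at the end.

Initially $s^2\le5+o(1)$, so $s<S-\sigma$. While this last inequality holds, (8) gives $k\ge\kappa^2/n$, and hence

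$$\Gamma\ge3\kappa^2(n_0-n)/n\ge c>0 .$$

Here and below $c$ denotes a positive constant. Consequently $h\ge0$ and $X^2\le s^2$ along the orbit. After one unit of time, $h\ge c\eta$.

### A.1 Uniform convergence

**Step 1: descent to $w=w_0$.** For a bounded time the orbit follows the parabola (9). It meets $w=w_0$ transversally, with $X=-x+O(w_0)+o(1)$ and $s^2=x^2+O(w_0)+o(1)$.

**Step 2: descent to $w=\eta^3$.** While $s\le1-2\sigma$ we have $\dot w\le-2\sigma w$. The descent therefore takes time $O(\Lambda)$, and $n$ changes by $O(w_0+\eta\Lambda)$. In particular the bound on $s$ is maintained. At the end $s=s_2$, with $s_2^2=x^2+O(w_0)+o(1)$.

**Step 3: slow passage.** Follow the orbit until $w$ returns to $\eta^3$ or $s$ reaches $S-\sigma$. Here $\dot n=\eta p(n)(1+O(\eta^2))$, so the duration is $O(1/\eta)$.

At $X=0$, (7) and (8) give $\dot X=nh-(1-h^2)w>0$. Thus $X$ is negative at most on an initial time interval. On that interval $\dot h\ge2|X|h$ and $c\eta\le h\le1$, so $\int|X|\,d\tau=O(\Lambda)$ there.

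Integrating the equation for $X$ gives $\int(s^2-X^2)\,d\tau=O(1)$. Since $(s-|X|)^2\le s^2-X^2$, the Cauchy–Schwarz inequality yields

$$\int|X-s|\,d\tau=O(\eta^{-1/2}).\tag{13}$$

No lower bound on $s_2$ has been used, so (13) also covers the turning point $x=0$.

We have $\eta\,d\tau=\frac23W(s)(1+O(\eta^2))\,ds$. The equation for $w$ therefore gives

$$\eta\log(w/\eta^3)=\tfrac43\,[\Phi(s)-\Phi(s_2)]+O(\eta^{1/2}).$$

Moreover, $w$ decreases strictly while $s\le1-\sigma$. Hence the passage ends with $w=\eta^3$ at $\bar s=R(s_2)+o(1)$. Its duration is $\eta^{-1}[\frac23\int_{s_2}^{\bar s}W+o(1)]$.

By (13), $X$ exceeds $1/2$ at some time when $1-\sigma\le s\le1$. It cannot cross $1/2$ downward afterwards, since $\dot X>0$ there. From then on $\dot h\le-h+O(\eta)$. At the end of the passage we thus have $h=O(\eta)$ and, by (8), $X=\bar s+O(\eta)$.

**Step 4: ascent.** While $w\le w_0$, we have $h=O(\eta)$ and $X\ge1+\sigma$. So $w$ reaches $w_0$ in time $O(\Lambda)$, and $n$ changes by $O(w_0+\eta\Lambda)$. The orbit then follows a parabola (9) for a bounded time. It meets the section transversally, with

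$$\bar x=\bar s-2+O(w_0)+o(1),\qquad 0<\bar h=O(\eta).$$

The function $R$ is continuous on $[0,1]$, so these steps prove the uniform convergence of $\Pi$ and $\eta T$. As a first return map between transverse sections of an analytic flow, $\Pi$ is an analytic embedding.

### A.2 Convergence of the derivatives

Assume also that $|x|\ge4\sigma$ on $J$. In this subsection $\delta$ denotes the variation produced by a unit tangent vector $(\delta x,\delta\xi)$. Smooth dependence in Step 1 gives, on the section $w=w_0$,

$$\delta n=2x\,\delta x+O(w_0)+o(1),\qquad \delta X=O(1),\qquad \delta h=O(\sqrt\eta).$$

From this section onward we take variations at equal elapsed time.

**Landing.** We first follow the orbit for a time $B\Lambda$, with $B$ a large constant. In the variables $U=\sqrt w\,(1,X)$ the equations are smooth and have the form

$$
\dot n=\eta p(n)+O(|U|^2),\qquad
\dot U=\left[\begin{pmatrix}-1&1\\ s^2&-1\end{pmatrix}+O(\eta)\right]U+O(|U|^3).
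$$

For $s\le1-2\sigma$, the symmetric part of the matrix is at most $-\sigma$. Hence $|U|=O(\sqrt{w_0}\,e^{-c\tau})$, and

$$
\frac{d}{d\tau}|\delta U|\le-c|\delta U|+O(|U|)\,|\delta n|,\qquad
\delta\dot n=O(\eta+|U|^2)\,|\delta n|+O(|U|)\,|\delta U| .
$$

Initially $\delta U=O(\sqrt{w_0})$. Gronwall's inequality shows that $\delta U$ stays bounded and that $\delta n$ changes by $O(w_0+\eta\Lambda)$. In particular,

$$\delta\dot X=-(2X+\eta n)\,\delta X+O(1).\tag{14}$$

If $x>0$, the orbit starts with $X<-\sigma$, where (14) is expanding. We treat this part using $m=\log h$. While $X\le-\sigma$, relation (8) gives $\delta X=O(1+h|\delta m|)$. The equation for $h$ then gives

$$\delta\dot m=O(1)+O(h+\eta/h)\,|\delta m| .$$

Here $\dot h\ge2\sigma h$ and $c\eta\le h\le1$. So this part lasts $O(\Lambda)$, and $\int(h+\eta/h)\,d\tau=O(1)$. Initially $\delta m=O(\eta^{-1/2})$. Therefore $\delta m$ and $\delta X$ remain $O(\eta^{-1/2})$.

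In the strip $|X|\le\sigma$ we have $\dot X\ge c$. The orbit crosses the strip in bounded time and then remains in $X\ge\sigma$, where (14) is contracting. If $x<0$, it is in that region from the start. At time $B\Lambda$ we therefore have $w\le\eta^3$, $X\ge\sigma$ and

$$
\delta n=\delta n_2:=2x\,\delta x+O(w_0)+o(1),\qquad
\delta X=O(\eta^{-1/2}),\qquad \delta\ell=O(\Lambda\eta^{-1/2}).
$$

Let $n_2$ and $s_2$ now denote the values of $n$ and $s$ at this time.

**Slow passage.** While $w\le\eta^3$, the variational equations are

$$
\delta\dot n=\eta p'(n)\,\delta n,\qquad
\delta\dot X=-(2X+\eta n)\,\delta X+(1-\eta X)\,\delta n,\qquad
\delta\dot\ell=2\,\delta X-4\eta\,\delta n,
$$

up to errors $O(\eta^3)(|\delta n|+|\delta X|+|\delta\ell|)$. Over a time $O(1/\eta)$ they give $\delta n=O(1)$, $\delta\ell=O(1/\eta)$ and

$$\delta n=\delta n_2\,\frac{p(n)}{p(n_2)}+O(\eta).$$

The quantity $\zeta=\delta X-\delta n/(2s)$ satisfies

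$$\dot\zeta=-(2X+\eta n)\,\zeta+O(|X-s|+\eta).$$

By (13), $\int|\zeta|\,d\tau=O(\eta^{-1/2})$. Let $\bar n=\kappa^2+\bar s^2$. At the exit we obtain $\delta X=O(1)$ and

$$
\delta\ell=\int\frac{\delta n}{s}\,d\tau+o(1/\eta)=\frac{2(\bar s-s_2)\,\delta n_2}{\eta\,p(n_2)}+o(1/\eta).
$$

To project onto the section $w=\eta^3$, we add the vector field multiplied by $-\delta\ell/\dot\ell$. At the exit $\dot\ell=2(\bar s-1)+O(\eta)$ and $\dot X=O(\eta)$. The projected variation has $\delta X=O(1)$, $\delta h=O(1)$ and

$$\delta\bar n=\delta n_2\,\frac{p(\bar n)}{p(n_2)}\,\frac{s_2-1}{\bar s-1}+o(1).\tag{15}$$

**Ascent.** Use $\ell$ as the independent variable and $(n,h)$ as the unknowns. Since $h=O(\eta)$,

$$
\frac{d\,\delta n}{d\ell}=O(\eta+w)(|\delta n|+|\delta h|),\qquad
\frac{d\,\delta h}{d\ell}=-\left[\frac X{X-1}+O(\eta)\right]\delta h+O(\eta)\,\delta n .
$$

The bracket is at least $1$, and $\ell$ increases by $3\Lambda+\log w_0$. So at $w=w_0$ we have $\delta h=O(\eta)$, and $\delta n$ has changed by $O(w_0)+o(1)$.

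The remaining transition takes bounded time, is smooth, and preserves $h=0$ when $\eta=0$. It gives

$$\delta\bar h=O(\eta),\qquad \delta\bar x=\frac{\delta\bar n}{2\bar s}+O(w_0)+o(1).$$

Thus $\delta\bar\xi=O(\sqrt\eta)$. Finally, (15) and the identity $W(s)=3s/p(n)$ give, with $R=R(|x|)$,

$$
\delta\bar x=\operatorname{sign}(x)\,\frac{(|x|-1)W(|x|)}{(R-1)W(R)}\,\delta x+O(w_0)+o(1)
=f'(x)\,\delta x+O(w_0)+o(1).
$$

Letting $w_0\to0$ completes the proof. ∎
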